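# Cataland with a Twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. Stump, H. Thomas and N. Williams constructed uniform bijections between the Fuss noncrossing partitions, clusters and sortable elements of a Coxeter element. We extend these families and bijections to twisted Coxeter elements, for every finite Coxeter system with a diagram automorphism. We count the resulting objects by a product formula, without using the classification. The Fuss parameter is itself an instance of twisting, which yields a fourth model by lattice points. Twisted type $E_6$ gives all three families for the rational Catalan numbers of type $F_4$ with $p\equiv\pm1 \pmod{18}$. The sublattice theorem for sortable elements does not extend in general, and for $m\ge2$ we determine exactly when it does.

## 1. Introduction

### 1.1. Earlier work

**The Fuss parameter.** N. Reading introduced sortable elements to connect noncrossing partitions with clusters [Rea]. Fuss analogues of the latter two families are due to D. Armstrong [Arm] and to S. Fomin and N. Reading [FR]. C. Stump, H. Thomas and N. Williams found the Fuss sortable elements in the positive Artin monoid [STW]. Their main theorem gives explicit, uniform bijections between the three families that respect the Cambrian recurrence. They also prove that the sortable elements form a sublattice of the weak order.

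**Later developments.** P. Galashin, T. Lam, M.-T. Trinh and N. Williams realized all rational Catalan numbers by distinguished subwords [GLTW]. C. Defant and N. Williams recovered the Fuss models from knot invariants [DW]. T. Douvropoulos and M. Josuat-Vergès counted faces of cluster complexes by parabolic type [DJ1, DJ2]. N. Reading and T. Thummar showed that Fuss–Cambrian lattices are meet-quotients [RT]. E. Cainelli, G. Paolini and R. Zaccaria studied noncrossing partitions of quasi-Coxeter elements [CPZ].

**Twisted Coxeter elements.** These were introduced by T. A. Springer [Spr, §7]. Their inversion sequences underlie the twisted Auslander–Reiten quivers of S.-j. Oh, U. R. Suh and R. Fujita [OS, FO]. We know of no earlier construction of the three Catalan families for them.

### 1.2. Summary of results

Let $(W,S)$ be a finite Coxeter system of rank $n$, acting on a Euclidean space $V$, with $N$ positive roots. Let $\sigma$ be a diagram automorphism with $r$ orbits on $S$. A *twisted Coxeter element* is an isometry
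$$\gamma=s_1\cdots s_r\,\sigma,$$
with one simple reflection $s_i$ from each orbit $O_i$. Put $\ell(g)=\dim\operatorname{im}(1-g)$ and $E(u,v)=((1-\gamma)^{-1}u,v)$. Fix $m\ge0$.

**Noncrossing partitions.** The set $\mathsf{NC}^{(m)}(W,\gamma)$ consists of the factorizations $\gamma=\delta_0\cdots\delta_m$ with $\delta_0,\dots,\delta_{m-1}\in W$, $\delta_m\in W\sigma$ and $\sum_k\ell(\delta_k)=n$.

**Cluster complexes.** The complex $\mathsf{Asso}^{(m)}(W,\gamma)$ has a vertex $\beta^{(k)}$ for each positive root $\beta$ and each color $0\le k<m$. It also has the $r$ vertices $(s_1\cdots s_{i-1}\alpha_{s_i})^{(m)}$. Distinct vertices $\beta^{(k)},\eta^{(l)}$ with $k\le l$ are compatible if

- $k<l$ and $E(\eta,\beta)=0$, or
- $k=l$ and both $E(\beta,\eta)\ge0$ and $E(\eta,\beta)\ge0$.

The faces are the pairwise compatible sets.

**Sortable elements.** Extend $s_1,\dots,s_r$ to an infinite word $\gamma^\infty$ by $s_{j+r}=\sigma(s_j)$. An element of the positive Artin monoid is *$\gamma$-sortable* if its lexicographically first occurrence as a subword of $\gamma^\infty$ uses position $j$ whenever it uses position $j+r$. Let $\mathsf{Sort}^{(m)}(W,\gamma)$ be the set of sortable prefixes of $\boldsymbol w_\circ^m$.

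**Bijections.** For $\sigma=\mathrm{id}$, the following is the main theorem of [STW, §§5.7, 6.8]. As there, *natural* means compatible with the Cambrian recurrence.

**Theorem A** (Theorem 5.2). *For every twisted Coxeter element $\gamma$ and every $m\ge0$, the set $\mathsf{Sort}^{(m)}(W,\gamma)$ is in explicit, uniform and natural bijection with $\mathsf{NC}^{(m)}(W,\gamma)$ and with the facets of $\mathsf{Asso}^{(m)}(W,\gamma)$.*

**Enumeration.** Call $(W,S,\sigma)$ *irreducible* if $S\ne\emptyset$ and $\sigma$ permutes the components of the diagram transitively. Put $h=2N/r$. Let $d_1,\dots,d_r$ be the degrees of the fixed subgroup $W^\sigma$ acting on $V^\sigma$.

**Theorem B** (Section 6). *In the irreducible case, each of the three families has cardinality*
$$\prod_{i=1}^r\frac{mh+d_i}{d_i}.$$
*Exactly $\prod_i(mh+d_i-2)/d_i$ of the sortable elements use a letter from every orbit.*

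For irreducible $W$ and $\sigma\ne\mathrm{id}$, the numbers are as follows.

| type | $W^\sigma$ | $h$ | cardinality |
|---|---|---|---|
| ${}^2A_{2r-1}$ | $B_r$ | $4r-2$ | $\binom{m(2r-1)+r}{r}$ |
| ${}^2A_{2r}$ | $B_r$ | $4r+2$ | $\binom{m(2r+1)+r}{r}$ |
| ${}^2D_{r+1}$ | $B_r$ | $2r+2$ | $\binom{m(r+1)+r}{r}$ |
| ${}^3D_4$ | $G_2$ | $12$ | $(2m+1)(6m+1)$ |
| ${}^2E_6$ | $F_4$ | $18$ | $(3m+1)(3m+2)(9m+1)(9m+4)/8$ |
| ${}^2F_4$ | $I_2(8)$ | $24$ | $(3m+1)(12m+1)$ |
| ${}^2I_2(k)$ | $A_1$ | $2k$ | $km+1$ |

**Consequences in untwisted types.** A cyclic twist expresses every Fuss–Catalan number, crystallographic or not, as the number of lattice points in a dilated union of simplices (Corollary 5.4). The rational construction proposed in [STW, §8.2] fails in type $F_4$. Type ${}^2E_6$ supplies a replacement for $p\equiv\pm1\pmod{18}$ (Corollary 6.5).

**Limits and open problems.** For $m\ge2$, the sortable elements form a sublattice of the weak order exactly when every irreducible factor is untwisted or consists of one orbit (Theorem 5.5). They need not form a lattice at all (Example 5.6). We leave open when they form an abstract lattice, and we do not treat the remaining rational parameters or infinite groups.

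## 2. Background on twisted Coxeter systems

This section develops the form $E$ and relates it to inversion sequences. For $\sigma=\mathrm{id}$, this use of the Euler form goes back to N. Reading and D. Speyer [RS].

### 2.1. Notation

Normalize all roots in $\Phi$ by $(\beta,\beta)=2$. Then $\alpha_t\mapsto\alpha_{\sigma(t)}$ defines an isometry $\sigma$ of $V$. We call $(W,S,\sigma)$ a *twisted system* of *rank* $r$.

Put $b_j=s_1\cdots s_{j-1}\alpha_{s_j}$, so that $b_{j+r}=\gamma b_j$. Define $\omega_i\in V^\sigma$ by $(\omega_i,\alpha_t)=1$ for $t\in O_i$ and $(\omega_i,\alpha_t)=0$ otherwise. For $\sigma$-stable $K\subseteq S$, deleting the letters outside $K$ gives a twisted Coxeter element $\gamma_K$ on $V_K=\operatorname{span}\Phi_K$.

Throughout, we write
$$s=s_1,\qquad \alpha=\alpha_s,\qquad J=S\setminus O_1,\qquad \gamma'=s\gamma s=s_2\cdots s_{r+1}\sigma .$$

The isometry $\gamma$ has no nonzero fixed vector. Indeed, suppose $\gamma v=v$. Then $\sigma v-v=s_r\cdots s_1v-v=\sum_i\kappa_i\alpha_{s_i}$, where $\kappa_i\alpha_{s_i}$ is the change made by $s_i$. Pairing with $\omega_i$ gives $\kappa_i=0$. So $v$ is fixed by $\sigma$ and by each $s_i$, hence by all of $W$.

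### 2.2. The Euler form

Let $g$ be an isometry without nonzero fixed vectors. Its *Euler form* $E_g(u,v)=((1-g)^{-1}u,v)$ determines $g$. It is $g$-invariant and satisfies
$$E_g(u,v)+E_g(v,u)=(u,v),\qquad E_g(gu,v)=-E_g(v,u).\tag{2.1}$$
Thus $E=E_\gamma$ has $E(\beta,\beta)=1$ for all roots, and $E_{\gamma'}(su,sv)=E(u,v)$.

Write $\operatorname{Mov}(g)=\operatorname{im}(1-g)$. We use two standard facts [BW, Car].

- For any isometry $g$, the length $\ell(s_\beta g)$ is $\ell(g)-1$ if $\beta\in\operatorname{Mov}(g)$ and $\ell(g)+1$ otherwise.
- For $w\in W$, the roots of any shortest reflection word for $w$ form a basis of $\operatorname{Mov}(w)$.

The next lemma is essentially due to G. E. Wall [Wal].

**Lemma 2.1.** *Let $g$ have no nonzero fixed vector, and let $(\beta,\beta)=2$. Then $H=\operatorname{Mov}(s_\beta g)$ equals $\{v:E_g(\beta,v)=0\}$, and the Euler form of $s_\beta g|_H$ is $E_g|_H$. The reflection $s_\beta$ maps $H$ onto $\{v:E_g(v,\beta)=0\}$, and this map preserves $E_g$.*

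*Proof.* Put $\lambda=(1-g)^{-1}\beta$, so that $(\lambda,\beta)=1$. A vector $v$ is fixed by $s_\beta g$ exactly when $(1-g)v=(v,\beta)\beta$, that is, when $v\in\mathbb R\lambda$. Hence $H=\lambda^\perp$.

Let $u,v\in H$ and $x=(1-s_\beta g)u$. Then $(1-g)^{-1}x\in u+\mathbb R\lambda$, so $E_g(x,v)=(u,v)$. This identifies the Euler form.

Finally, $E_g(s_\beta u,\beta)=-E_g(\beta,u)=0$. Therefore $E_g(s_\beta u,s_\beta v)=E_g(s_\beta u,v)=E_g(u,v)$. ∎

Iterating the lemma gives the following.

**Corollary 2.2.** *For roots $\beta_1,\dots,\beta_k$, we have $\ell(s_{\beta_k}\cdots s_{\beta_1}\gamma)=n-k$ if and only if $E(\beta_i,\beta_j)=0$ for all $i<j$.* ∎

**Lemma 2.3.**

1. *For $i\le r$, we have $E(b_i,v)=(\omega_i,v)$. So a root $\eta$ satisfies $E(b_i,\eta)=0$ exactly when $\eta\in\Phi_{S\setminus O_i}$.*
2. *For $\eta\in\Phi^+\setminus\{\alpha\}$, we have $E(\alpha,\eta)\ge0\ge E(\eta,\alpha)$.*
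3. *For $\sigma$-stable $K$, the Euler form of $\gamma_K$ is $E|_{V_K}$.*

*Proof.* Part (1) follows from $\gamma\omega_i=\omega_i-b_i$. Together with (2.1), it gives $E(\eta,\alpha)=-(\omega_1,s\eta)$, and (2) follows.

For (3), it suffices to treat $K=S\setminus O_i$. The isometry $s_{b_i}\gamma$ is obtained from $\gamma$ by deleting $s_i$. It preserves $V_K\subseteq\omega_i^\perp$ and acts there as $\gamma_K$. Now apply Lemma 2.1. ∎

Call two roots *linked* if $E(\beta,\eta)$ and $E(\eta,\beta)$ are not both zero. Unlinked roots are orthogonal by (2.1).

### 2.3. Sorting words and colored inversions

Let $\boldsymbol B^+$ be the positive Artin monoid, ordered by prefixes. We recall the conventions of [STW, §2.9]. A *colored root* is a symbol $\beta^{(k)}$ with $\beta\in\Phi^+$ and $k\ge0$. A letter $t$ sends $\alpha_t^{(k)}$ to $\alpha_t^{(k+1)}$, and sends any other $\beta^{(k)}$ to $(t\beta)^{(k)}$.

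The *inversion sequence* of a word $t_1t_2\cdots$ has entries $t_1\cdots t_{j-1}(\alpha_{t_j}^{(0)})$. The color of an entry counts the earlier occurrences of its root. The set of entries $\operatorname{inv}(\boldsymbol w)$ depends only on the element $\boldsymbol w\in\boldsymbol B^+$ spelled by the word. In particular, $\operatorname{inv}(\boldsymbol w_\circ^m)$ is the set $X_m$ of all roots of color less than $m$. We apply $E$ to colored roots by forgetting colors.

For $a\in\mathbb N^r$, the *nested word* $\mathsf w(a)$ is the subword of $\gamma^\infty$ that uses the first $a_i$ letters from $O_i$, for each $i$. If $a_1=0$, it is a nested word for $\gamma_J$. Otherwise it is $s$ followed by a nested word for $\gamma'$.

Induction on rank and length shows that $\mathsf w(a)$ is the lexicographically first subword spelling its product. So the sortable elements correspond bijectively to the nested words.

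**Lemma 2.4.** *Suppose $\beta^{(k)}$ precedes $\eta^{(l)}$ in the inversion sequence of a nested word, where $\beta\ne\eta$ are linked. Then $k\le l$. If $k=l$, then $E(\beta,\eta)\ge0\ge E(\eta,\beta)$.*

*Proof.* Suppose an entry $\beta^{(q)}$ has exactly $p$ occurrences of $\eta$ before it and at least one after it. We claim that
$$(-1)^{p+q}E(\beta,\eta)\ \ge\ 0\ \ge\ (-1)^{p+q}E(\eta,\beta).\tag{2.2}$$

Induct on rank and length. If $a_1=0$, pass to $\gamma_J$ by Lemma 2.3(3). If $a_1>0$ and the entry is the first one, use Lemma 2.3(2).

Otherwise, delete the first letter and pass to $\gamma'$. This replaces $\beta$ and $\eta$ by the positive roots among $\pm s\beta$ and $\pm s\eta$. A sign changes exactly when the root is $\alpha$, which is also exactly when its count $q$ or $p$ drops by one. So (2.2) follows by induction.

Now let $p_q$ count the occurrences of $\eta$ before $\beta^{(q)}$, for $0\le q\le k$. Since the roots are linked, (2.2) shows that the parity of $p_q+q$ is constant. Hence $0\le p_0<p_1<\dots<p_k\le l$. This gives $k\le l$, and equality forces $p_0=0$. ∎

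Let $x_1,x_2,\dots$ be the inversion sequence of $\gamma^\infty$. Let $\sigma$ act on colored roots without changing colors, and let $\tau$ be the composite $s_1\cdots s_r\sigma$ acting on colored roots. Then $\tau x_j=x_{j+r}$. The map $\tau$ commutes with raising colors and acts on the underlying roots by $\pm\gamma$.

**Proposition 2.5.** *Every colored root occurs exactly once among the $x_j$. If $\beta^{(k)}\neq\eta^{(l)}$ are linked, then $\beta^{(k)}$ comes first if and only if*
$$k<l,\qquad\text{or}\qquad k=l\ \text{ and }\ E(\beta,\eta)>E(\eta,\beta).$$

*Proof.* Suppose $\eta$ occurs only finitely often. Then $(s_1\cdots s_j)^{-1}\eta$ eventually has constant sign. Since $\gamma^q=s_1\cdots s_{qr}\sigma^q$ and $\gamma$ has finite order, the whole $\gamma$-orbit of $\eta$ has one sign. Its sum is then a nonzero fixed vector, which is impossible.

The second assertion follows from Lemma 2.4, since prefixes of $\gamma^\infty$ are nested. ∎

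We order colored roots by their position in this sequence and write $x\prec y$. By the proposition, **the order of a linked pair depends only on the colors and on $E$**.

### 2.4. A characterization of twisted Coxeter elements

Call a total order on $\Phi^+$ *directed* for $g$ if $E_g(\beta,\eta)\ge0\ge E_g(\eta,\beta)$ whenever $\beta<\eta$. By Lemma 2.4, the restriction of $\prec$ to any one color is directed for $\gamma$. No other symmetry of $\Phi$ admits such an order.

**Proposition 2.6.** *Let $g$ be an isometry that preserves $\Phi$ and has no nonzero fixed vector. If $\Phi^+$ has a directed order for $g$, then $g$ is a twisted Coxeter element.*

*Proof.* Write $g=w\sigma$, with $w\in W$ and $\sigma$ a diagram automorphism. Let $\beta$ be the first root. Then $\lambda=(1-g)^{-1}\beta$ is dominant. Moreover, $(\lambda-\beta,\eta)=-E_g(\eta,\beta)$ is nonnegative for positive $\eta\ne\beta$ and negative for $\eta=\beta$. So $\beta$ is simple.

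We have $s_\beta w\sigma\lambda=\lambda$, and both $\lambda$ and $\sigma\lambda$ are dominant. Hence $\sigma\lambda=\lambda$ and $s_\beta w\in W_K$, where $K=\{t:(\lambda,\alpha_t)=0\}$.

The fixed space of $s_\beta g$ is a line, and it contains the weight $\omega_i$ of each orbit outside $K$. So $S\setminus K$ is the single orbit of $s_\beta$. By Lemma 2.1 and induction, $s_\beta g|_{V_K}$ is a twisted Coxeter element. Therefore so is $g$. ∎

### 2.5. Windows

A *window* is a finite set $X$ of colored roots such that $x\in X$ whenever $x\prec y$, $y\in X$ and $x,y$ are linked. Each $X_m$ is a window. So is the inversion set of any prefix of $\gamma^\infty$.

The letter $s$ maps the inversion sequence of $(\gamma')^\infty$ onto $x_2,x_3,\dots$ in order, and preserves the vanishing of the Euler form. Hence
$$X'=\{x:s(x)\in X\}$$
is a window for $\gamma'$. By Lemma 2.3(3) and Proposition 2.5, the set $X_J$ of elements of $X$ with root in $\Phi_J$ is a window for $\gamma_J$.

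If $x_1=\alpha^{(0)}$ lies in $X$, then $|X'|=|X|-1$. If not, no element of $X$ is linked to $x_1$, so $X=X_J$. Inductions over windows will be on $r$ and then on $|X|$.

## 3. Noncrossing partitions

We encode factorizations by colored roots and derive their Cambrian recurrence.

**Definition 3.1.** A set of colored roots is *noncrossing* if $E(x,y)=0$ for all its elements $x\prec y$. Let $\mathsf{NC}(\gamma,X)$ be the set of noncrossing subsets of a window $X$.

The next statement extends the unique increasing factorizations of C. Athanasiadis, T. Brady and C. Watt [ABW].

**Proposition 3.2.** *There is a bijection $\mathsf{NC}(\gamma,X_m)\to\mathsf{NC}^{(m)}(W,\gamma)$. For $k<m$, it takes $\delta_k$ to be the product of the reflections of color $k$, in increasing order.*

*Proof.* List a noncrossing set by color, breaking ties by $\prec$. This changes the relative order only of unlinked pairs. So Corollary 2.2 shows that the map is well defined.

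Conversely, take a factorization and concatenate any shortest reflection words for $\delta_0,\dots,\delta_{m-1}$. By Corollary 2.2, the resulting roots satisfy $E(\beta_i,\beta_j)=0$ for $i<j$. It remains to show that $w=\delta_k$ has exactly one shortest reflection word that increases in a given directed order.

Assume $w\ne1$, and let $\beta$ be the first positive root in $\operatorname{Mov}(w)$. Starting with $s_\beta$ and continuing recursively with $s_\beta w$ gives an increasing word.

For uniqueness, let $\beta_1<\dots<\beta_q$ be the roots of any increasing shortest word, and suppose $\beta<\beta_1$. The matrix $(E(\beta_i,\beta_j))$ is unitriangular with nonpositive off-diagonal entries, so its inverse is nonnegative. Since all $E(\beta,\beta_j)\ge0$, we get $\beta=\sum_i\kappa_i\beta_i$ with all $\kappa_i\ge0$. Then
$$1=E(\beta,\beta)=\sum_i\kappa_iE(\beta_i,\beta)\le0,$$
a contradiction. So $\beta_1=\beta$, and we conclude by induction on $\ell(w)$. ∎

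**Proposition 3.3** (Cambrian recurrence). *If $x_1\in X$, then*
$$\mathsf{NC}(\gamma,X)=\bigl\{\{x_1\}\cup A: A\in\mathsf{NC}(\gamma_J,X_J)\bigr\}\ \sqcup\ s\,\mathsf{NC}(\gamma',X').$$
*Otherwise, $\mathsf{NC}(\gamma,X)=\mathsf{NC}(\gamma_J,X_J)$.*

*Proof.* By Lemma 2.3(1), $E(x_1,y)=0$ exactly when the root of $y$ lies in $\Phi_J$. For sets of such roots, being noncrossing means the same for $\gamma$ and for $\gamma_J$, by Lemma 2.3(3) and Proposition 2.5. The sets avoiding $x_1$ come from $\gamma'$ as in Section 2.5. ∎

## 4. Cluster complexes

We define a complex for every window, then establish its recurrence and its rotation.

**Definition 4.1.** Colored roots $x\prec y$ are *compatible* if $E(y,x)=0$. Let $\mathsf{Asso}(\gamma,X)$ be the flag complex of compatible subsets of
$$X^+=\{x_1,\dots,x_r\}\cup\tau X .$$

Since $\tau$ commutes with raising colors, it maps the roots of color at least $m$ onto all such roots except $b_1^{(m)},\dots,b_r^{(m)}$. Hence $X_m^+=X_m\cup\{b_1^{(m)},\dots,b_r^{(m)}\}$. By Lemma 2.4, $\mathsf{Asso}(\gamma,X_m)$ is therefore the complex $\mathsf{Asso}^{(m)}(W,\gamma)$ of the introduction. For $\sigma=\mathrm{id}$, Corollary 2.2 identifies it with the complex of [STW, §5.3].

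### 4.1. The Cambrian recurrence

**Proposition 4.2.** *The link of $x_1$ in $\mathsf{Asso}(\gamma,X)$ is $s\,\mathsf{Asso}(\gamma_J,X_J)$. If $x_1\in X$, the deletion of $x_1$ is $s\,\mathsf{Asso}(\gamma',X')$. Otherwise, $x_1$ is a cone point.*

*Proof.* By Lemma 2.3(1), the vertices $x_1,\dots,x_r$ are pairwise compatible. By (2.1), for $i\le r$ we also have
$$x_i\text{ is compatible with }\tau y\iff\text{the root of }y\text{ lies in }\Phi_{S\setminus O_i}.\tag{4.1}$$

So the link has vertex set $\{x_2,\dots,x_r\}\cup\tau X_J$. This is the image under $s$ of the vertex set of $\mathsf{Asso}(\gamma_J,X_J)$. On $\Phi_J^+$, the letter $s$ preserves positivity and colors, and it preserves $E$ by Lemma 2.1. It therefore preserves compatibility.

If $x_1\notin X$, then $X=X_J$, so $x_1$ is compatible with every other vertex. If $x_1\in X$, then $s$ maps the vertex set of $\mathsf{Asso}(\gamma',X')$ onto
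$$\{x_2,\dots,x_{r+1}\}\cup\tau(X\setminus\{x_1\})=X^+\setminus\{x_1\}.$$
This map preserves compatibility by Section 2.5. ∎

**Corollary 4.3.** *The complex $\mathsf{Asso}(\gamma,X)$ is pure of dimension $r-1$ and vertex-decomposable. Its $h$-polynomial is $\sum_{A\in\mathsf{NC}(\gamma,X)}q^{|A|}$.*

*Proof.* The first assertion follows from Proposition 4.2 by induction. If $x_1\in X$, the $h$-polynomial is that of the deletion plus $q$ times that of the link. Otherwise it is that of the link. This is the recurrence of Proposition 3.3. ∎

### 4.2. The Cambrian rotation

**Proposition 4.4.** *Let $m\ge1$. Replacing the vertex $x_1$ by $z=\tau(\alpha^{(m)})$ defines an isomorphism*
$$\mathsf{Asso}^{(m)}(W,\gamma)\to s\,\mathsf{Asso}^{(m)}(W,\gamma').$$

*Proof.* We have $s(X_m)=(X_m\setminus\{x_1\})\cup\{\alpha^{(m)}\}$. So the second complex consists of the compatible subsets of $(X_m^+\setminus\{x_1\})\cup\{z\}$.

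Every element of $X_m$ linked to $\alpha^{(m)}$ precedes it. Hence every element of $X_m^+$ linked to $z$ precedes $z$. A vertex $y\neq x_1$ of $X_m^+$ is therefore compatible with $z$ exactly when $E(\gamma\alpha,y)=0$. By (2.1) this means $E(y,\alpha)=0$, which is compatibility with $x_1$. ∎

## 5. Sortable elements

We prove Theorem A (Sections 5.1 and 5.2), apply it to cyclic twists (Section 5.3), and examine the lattice property (Section 5.4).

### 5.1. The Cambrian recurrence

Let $\mathsf{Sort}(\gamma,X)$ be the set of sortable $\boldsymbol w$ with $\operatorname{inv}(\boldsymbol w)\subseteq X$. We have $\operatorname{inv}(s\boldsymbol u)=\{x_1\}\cup s\operatorname{inv}(\boldsymbol u)$. The two cases for nested words therefore give
$$\mathsf{Sort}(\gamma,X)=\mathsf{Sort}(\gamma_J,X_J)\ \sqcup\ s\,\mathsf{Sort}(\gamma',X'),\tag{5.1}$$
where the second term is present only if $x_1\in X$.

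**Proposition 5.1.** $\mathsf{Sort}(\gamma,X_m)=\mathsf{Sort}^{(m)}(W,\gamma)$.

*Proof.* Every prefix of $\boldsymbol w_\circ^m$ has its inversions in $X_m$.

Conversely, take a nested word whose inversions lie in $X_m$. By Lemma 2.4, two entries whose colors are in decreasing order are unlinked, hence orthogonal. If such entries are adjacent, their letters commute. Exchanging the letters exchanges the two entries.

We can thus sort the inversion sequence by color without changing the element. The word then splits into $m$ blocks, none of which repeats a root. Each block is therefore reduced in $W$. A product of $m$ prefixes of $\boldsymbol w_\circ$ is a prefix of $\boldsymbol w_\circ^m$ [STW, §2.11]. ∎

### 5.2. Sortable elements, noncrossing partitions and clusters

The following maps extend the skip sets of [RS] and the last-letter map of [Rea]. Let $\boldsymbol w\in\mathsf{Sort}(\gamma,X)$ have nested word $\mathsf w(a)$. For each orbit $O_i$, define two colored roots.

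- Let $t$ be the first unused letter of $\gamma^\infty$ from $O_i$, and let $\boldsymbol u$ be the product of the used letters to its left. Put $y_i=\boldsymbol u(\alpha_t^{(0)})$.
- If $a_i=0$, put $z_i=x_i$. Otherwise, let $z_i$ be $\tau$ applied to the inversion of the last used letter from $O_i$.

Set $\operatorname{nc}(\boldsymbol w)=\{y_1,\dots,y_r\}\cap X$ and $\operatorname{cl}(\boldsymbol w)=\{z_1,\dots,z_r\}$.

**Theorem 5.2.** *For every window $X$, the map $\operatorname{nc}$ is a bijection from $\mathsf{Sort}(\gamma,X)$ onto $\mathsf{NC}(\gamma,X)$, and the map $\operatorname{cl}$ is a bijection onto the facets of $\mathsf{Asso}(\gamma,X)$. Both respect the Cambrian recurrence.*

*Proof.* For $r=0$, all three sets have one element. Let $r>0$.

If $a_1=0$, then $y_1=z_1=x_1$. On colored roots of $\Phi_J$ we have $\tau=s\tau_J$, where $\tau_J$ is the map attached to $\gamma_J$. Hence
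$$\operatorname{nc}_\gamma(\boldsymbol w)=(\{x_1\}\cap X)\cup\operatorname{nc}_{\gamma_J}(\boldsymbol w),\qquad \operatorname{cl}_\gamma(\boldsymbol w)=\{x_1\}\cup s\operatorname{cl}_{\gamma_J}(\boldsymbol w).$$

If $a_1>0$, write $\boldsymbol w=s\boldsymbol u$. The map $\tau'$ attached to $\gamma'$ satisfies $s\tau'=\tau s$. Hence
$$\operatorname{nc}_\gamma(\boldsymbol w)=s\operatorname{nc}_{\gamma'}(\boldsymbol u),\qquad \operatorname{cl}_\gamma(\boldsymbol w)=s\operatorname{cl}_{\gamma'}(\boldsymbol u).$$
In the boundary case $a_1=1$, the orbit $O_1$ contributes $x_{r+1}=\tau x_1$ to both sides of the last equation.

These identities match the terms of (5.1) with those of Propositions 3.3 and 4.2. When $x_1\in X$, Corollary 4.3 ensures that facets of the deletion are facets of the whole complex. The theorem follows by induction. ∎

Taking $X=X_m$ and using Propositions 3.2 and 5.1 proves Theorem A.

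**Example 5.3.** In type ${}^2A_3$, write $1,2,3$ for the simple reflections and take $\gamma=12\,\sigma$. Then $\gamma^\infty=1232\,1232\cdots$. The roots $x_1,\dots,x_6$ correspond to the transpositions $(12),(13),(14),(34),(24),(23)$. Writing $j$ for $x_j$, the bijections for $m=1$ are as follows.

| $\boldsymbol w$ | $e$ | 2 | 1 | 13 | 12 | 123 | 1231 | 1232 | 12321 | 123212 |
|---|---|---|---|---|---|---|---|---|---|---|
| nc | 1,6 | 1 | 2,4 | 2 | 3 | 4,6 | 4 | 5 | 6 | $\emptyset$ |
| cl | 1,2 | 1,8 | 2,3 | 2,6 | 3,4 | 4,5 | 4,8 | 5,6 | 6,7 | 7,8 |

### 5.3. The Fuss parameter as a twist

Let $R\subset\mathbb N^r$ be the finite set of $a$ for which $\mathsf w(a)$ is reduced in $W$. Put
$$\Pi=\{x\in\mathbb R^r:\lfloor x+t\mathbf 1\rfloor\in R\text{ for all }0\le t<1\}.$$
This is the union of those simplices of the Freudenthal triangulation whose vertices all lie in $R$. It need not be convex.

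**Corollary 5.4.** *For $m\ge1$, there is an explicit, uniform bijection $m\Pi\cap\mathbb Z^r\to\mathsf{NC}^{(m)}(W,\gamma)$.*

*Proof.* The map $\hat\gamma(v_1,\dots,v_m)=(\gamma v_m,v_1,\dots,v_{m-1})$ is a twisted Coxeter element of the direct product $W^m$. Its nested word with vector $a$ has component $\mathsf w(\lfloor(a+(m-j)\mathbf 1)/m\rfloor)$ in the $j$th factor. This identifies $\mathsf{Sort}^{(1)}(W^m,\hat\gamma)$ with $m\Pi\cap\mathbb Z^r$.

For $\hat\delta=(\delta_0,\dots,\delta_{m-1})\in W^m$, put $\delta_m=(\delta_0\cdots\delta_{m-1})^{-1}\gamma$. Projection to $v_m$ identifies the fixed space of $\hat\delta^{-1}\hat\gamma$ with that of $\delta_m$. So the length conditions defining $\mathsf{NC}^{(1)}(W^m,\hat\gamma)$ and $\mathsf{NC}^{(m)}(W,\gamma)$ coincide. Now apply Theorem A to $\hat\gamma$. ∎

### 5.4. Lattice properties

Call two distinct orbits *adjacent* if an edge of the Coxeter diagram joins them.

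**Theorem 5.5.** *Let $m\ge2$. Then $\mathsf{Sort}^{(m)}(W,\gamma)$ is a sublattice of $\boldsymbol B^+$ if and only if no orbit with more than one element is adjacent to another orbit.*

*Proof.* Suppose the condition holds. The sortable elements form a product over the irreducible factors. An untwisted factor gives a sublattice by [STW, §6.6], and a factor with one orbit gives a chain.

Conversely, let $O$ be adjacent to $O'$, with $|O|>1$. We may restrict to $O\cup O'$. Then
$$\gamma^\infty=\boldsymbol p\;u\,t\,\sigma(u)\,\sigma(t)\cdots,$$
where $u\in O$, $t\in O'$ and $\boldsymbol p$ has at most one letter.

Choose $j\ge0$ minimal such that $t'=\sigma^j(t)$ does not commute with $u$. Put $\boldsymbol v=t\,\sigma(t)\cdots\sigma^{j-1}(t)$. The elements $\boldsymbol pu$ and $\boldsymbol p\boldsymbol vt'$ are sortable. Each is a product of at most two reduced words, so both lie below $\boldsymbol w_\circ^2$.

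Their join is
$$\boldsymbol p\boldsymbol v\,(u\vee t')=\boldsymbol pu\cdot\boldsymbol v\,t'u\cdots.$$
The part after $\boldsymbol pu$ has $u$ in its support but not $\sigma(u)$. Yet $\sigma(u)$ is the next letter from $O$ in $\gamma^\infty$. So the join is not sortable. ∎

**Example 5.6.** In Example 5.3, the weak order on $\mathsf{Sort}^{(2)}$ is not a lattice. The sortable elements $22$ and $123$ have the two common upper bounds
$$123131=221233\qquad\text{and}\qquad 1232122=2\,\boldsymbol w_\circ,$$
both in $\mathsf{Sort}^{(2)}$. The inversion sets of these bounds intersect in
$$\{x_1,x_2,x_3,x_6,x_{12}\}=\operatorname{inv}(22)\cup\operatorname{inv}(123).$$
A join would have exactly this inversion set. Its nested word would begin with $123$ and have length five, so it would be $12322$, $12321$ or $12313$. The first two have the inversion $x_4$, and the third has $x_9$. So no join exists.

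## 6. Enumeration

We prove Theorem B by counting all faces of the cluster complex by type. The rotation recursion is that of [FR]. We compare it with a weighted version of the $W$-Laplacian of G. Chapuy and T. Douvropoulos [CD], adapting an idea of [DJ2]. For $\sigma=\mathrm{id}$, Theorem 6.4 is contained in [DJ1].

### 6.1. Types of faces

A *type* is an isomorphism class of twisted systems. Let $T$ be the type of $(W,S,\sigma)$, and let $T_i$ be the type obtained by removing $O_i$.

Call a root subsystem $\Psi\subseteq\Phi$ *admissible* if $E$ restricts on its span to the Euler form of an isometry preserving $\Psi$. Directed orders restrict to $\Psi\cap\Phi^+$. So by Proposition 2.6, this isometry is a twisted Coxeter element for that positive system. Its coset modulo the reflection group of $\Psi$ determines the type of $\Psi$. Linear bijections that preserve roots and $E$ preserve admissibility and type.

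**Lemma 6.1.** *Let $\Psi$ be admissible and let $\beta\in\Psi$. Then*
$$\{\eta\in\Psi:E(\beta,\eta)=0\}\qquad\text{and}\qquad\{\eta\in\Psi:E(\eta,\beta)=0\}$$
*are admissible of the same type, with rank one less than that of $\Psi$. If $\Psi=\Phi$ and $\beta=\pm b_j$ with $s_j\in O_i$, this type is $T_i$.*

*Proof.* We may assume $\Psi=\Phi$. By Proposition 2.5, $\beta=\pm b_j$ for some $j$. Conjugating by $s_1\cdots s_{j-1}$ reduces to $j=1$. The two sets are then $\Phi_J$ and $s\Phi_J$, and Lemmas 2.1 and 2.3 apply. ∎

For a compatible set $A$, put
$$\Psi(A)=\{\eta\in\Phi:E(\eta,x)=0\text{ for all }x\in A\}.$$
Apply the lemma to the elements of $A$ in increasing order. This shows that $\Psi(A)$ is admissible of rank $r-|A|$. Its type is the *type of $A$*.

Let $G_m[T,T']$ count the faces of $\mathsf{Asso}^{(m)}(W,\gamma)$ of type $T'$.

**Proposition 6.2.** *The number $G_m[T,T']$ does not depend on the choice of $\gamma$. If $T$ is irreducible, $T'$ has rank $r'$ and $m\ge1$, then*
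$$(r-r')\,G_m[T,T']=\frac{mh+2}{2}\sum_{i=1}^rG_m[T_i,T'].\tag{6.1}$$

*Proof.* For $I\subseteq\{1,\dots,r\}$, put $K=S\setminus\bigcup_{i\in I}O_i$. Then $\Psi(\{x_i:i\in I\})=\gamma\Phi_K$. So $G_0[T,T']$ counts the $\sigma$-stable subsets $K$ of type $T'$.

Let $m\ge1$, and induct on $r$. For reducible $T$, the complex is a join and types multiply. So it suffices to prove (6.1).

*The rotation preserves types.* Let $\{x_1\}\sqcup A$ be a face, and let $z$ be as in Proposition 4.4. By (2.1), $\gamma\alpha\in\Psi(A)$. The sets $\Psi(\{x_1\}\cup A)$ and $\Psi(\{z\}\cup A)$ are the two subsystems that Lemma 6.1 attaches to this root of $\Psi(A)$. So they have the same type.

*Faces through one vertex.* Let $x_j$ be a vertex, with $s_j\in O_i$. After $j-1$ rotations it becomes the first vertex. By Proposition 4.2, it therefore lies in $G_m[T_i,T']$ faces of type $T'$. By Lemma 6.1, this number is a function $f$ of the underlying root.

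*Summing over the vertices.* Take a period of the sequence $(b_j)$ whose length is a multiple of $r$. Linked roots occur equally often in it, by Proposition 2.5. The linking graph on $\Phi^+$ is connected, because nonorthogonal roots are linked and $\alpha$ is linked to every $\alpha_t$ with $t\in O_1$.

So all positive roots occur equally often. Averaging $f$ over the period gives
$$\frac1N\sum_{\beta\in\Phi^+}f(\beta)=\frac1r\sum_{i=1}^rG_m[T_i,T'].$$
The vertices are $m$ copies of $\Phi^+$ together with $b_1^{(m)},\dots,b_r^{(m)}$. Each face of type $T'$ has $r-r'$ vertices, so double counting gives (6.1). ∎

Regard $G_m$ as a matrix indexed by the types of the systems $(W_K,K,\sigma)$. It is unitriangular with respect to rank.

**Proposition 6.3.** *There is a unitriangular matrix $P$ such that $G_m=G_0P^m$ for all $m$. The entry $P^m[T,T']$ counts the faces of type $T'$ that avoid $x_1,\dots,x_r$.*

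*Proof.* Let $P_m[\gamma,T']$ count the compatible subsets of $X_m$ of type $T'$. By (4.1), the faces are the sets $\{x_i:i\in I\}\cup\tau B$, where $B\subseteq X_m$ is compatible and has its roots in $\Phi_K$. Here $K$ is as in the previous proof. The subsystem of such a face is $\gamma(\Phi_K\cap\Psi(B))$. Hence
$$G_m[T,T']=\sum_KP_m[\gamma_K,T'].$$
By induction on rank, $P_m$ depends only on types, and $G_m=G_0P_m$.

Let $B_0$ be the part of $B$ of color $0$. By Proposition 2.5, the rest of $B$ is an arbitrary compatible set in $\Psi(B_0)$ with colors $1,\dots,m-1$. So $P_m=P_1P_{m-1}$, and we take $P=P_1$. ∎

In particular, the entries of $G_m$ are polynomials in $m$, and (6.1) is an identity of polynomials.

### 6.2. The folded arrangement

We use the following theorem of R. Steinberg [Ste, §1]. The group $W^\sigma$ acts on $V^\sigma$ as a reflection group of rank $r$, generated by the longest elements of the $W_{O_i}$. Its arrangement $\mathcal A$ consists of the intersections of the hyperplanes of $W$ with $V^\sigma$. Its fundamental chamber is the cone on the $\omega_i$, and the faces of this chamber have stabilizers $W_K^\sigma$.

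The walls of the chamber have normals $\sum_{t\in O_i}\alpha_t$. So $W^\sigma$ is irreducible whenever $T$ is.

For a flat $U$ of $\mathcal A$, the roots orthogonal to $U$ form a twisted system $\Phi_U$, whose type we denote by $T(U)$. It is $W^\sigma$-conjugate to some $\Phi_K$. Its own flats are the spaces $Z\cap U^\perp$ with $Z\supseteq U$.

Write $|T|=|W^\sigma|$. Let $\mu$ be the Möbius function of the lattice of flats, and put
$$\pi_Z(t)=\sum_{U\subseteq Z}|\mu(U,Z)|\,t^{\dim U}.$$
Up to signs, this is the characteristic polynomial of the restriction of $\mathcal A$ to $Z$. We use three standard facts [OT]:

- $\pi_Z(1)$ is the number of regions of this restriction;
- $\pi_Z(-1)=0$ for $Z\neq0$;
- $\pi_{V^\sigma}(t)=\prod_i(t+d_i-1)$.

**Theorem 6.4.** *If $T$ is irreducible, then*
$$G_m[T,T']=\frac{|T'|}{|T|}\sum_{T(Z)=T'}\pi_Z(mh+1),\qquad P^m[T,T']=\frac{|T'|}{|T|}\sum_{T(Z)=T'}\pi_Z(mh-1).$$

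*Proof.* We build matrices from $\mathcal A$ that have the same formal properties as $G_m$ and $P$.

*The Laplacian.* For $\beta\in\Phi^+$, let $\bar\beta$ be its orthogonal projection to $V^\sigma$, rescaled to have squared length $2$. For flats $U\subseteq Z$, let $v_\beta$ be the projection of $\bar\beta$ to $Z$. On $Z\cap U^\perp$, define
$$\Lambda_{U,Z}=\sum_{\beta\in\Phi_U^+}(v_\beta,\cdot)\,v_\beta,\qquad L_m(U,Z)=\det(m\Lambda_{U,Z}).$$

The Cauchy–Binet formula expands $\det(t+m\Lambda_{U,Z})$ as a sum of Gram determinants over linearly independent families $(v_\beta)_{\beta\in B}$. Grouping these families by the flat $Y=Z\cap B^\perp$ gives
$$\det(t+m\Lambda_{U,Z})=\sum_{U\subseteq Y\subseteq Z}t^{\dim Y-\dim U}L_m(Y,Z).\tag{6.2}$$

Suppose $T(U)$ is irreducible, and let $h_U$ be its value of $h$. The operator $\Lambda_{U,V^\sigma}$ is symmetric and commutes with an irreducible reflection group, so it is a scalar. Its trace shows that this scalar is $h_U$. Hence $\Lambda_{U,Z}=h_U\cdot\mathrm{id}$ for every $Z\supseteq U$.

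Setting $t=m'h_U$ in (6.2) now proves the identity $L_{m'}L_m=L_{m'+m}$ in row $U$. If $T(U)$ is reducible, both sides factor over its irreducible factors. So the identity holds in every row.

*Passing to types.* Let $M_\pm(U,Z)=(\pm1)^{\dim Z-\dim U}$ for $U\subseteq Z$. Then $M_-^{-1}=|\mu|$.

For $f$ any product of these matrices and the $L_m$, define
$$[f][T,T']=\frac{|T'|}{|T|}\sum_{T(Z)=T'}f(0,Z),$$
computed in a system of type $T$. Each $f(U,Z)$ can be computed within $\Phi_U$, so $[fg]=[f][g]$. Put
$$F_m=[M_+L_mM_-^{-1}],\qquad Q=[M_-L_1M_-^{-1}].$$
Then $Q^m=[M_-L_mM_-^{-1}]$ and $F_m=F_0Q^m$.

For irreducible $T$, equation (6.2) with $t=\pm1$ gives
$$(M_\pm L_mM_-^{-1})(0,Z)=\pi_Z(mh\pm1).$$
It therefore remains to prove $F_0=G_0$ and $Q=P$.

*Comparison.* The sum $\sum_{T(Z)=T'}\pi_Z(1)$ counts the faces of $\mathcal A$ whose span has type $T'$. Each $\sigma$-stable $K$ of type $T'$ contributes one orbit of $|T|/|T'|$ such faces. So $F_0=G_0$.

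We prove $P[T,T']=Q[T,T']$ by induction on $r$, and then on $r-r'$. Both matrices are unitriangular, so we may assume $r'<r$. Expand $P^m=\sum_j\binom mj(P-1)^j$, and likewise $Q^m$. The induction hypothesis cancels all terms but one:
$$G_m[T,T']-F_m[T,T']=m\,\bigl(P[T,T']-Q[T,T']\bigr).$$

If $T$ is reducible, the left side is zero, because both terms factor in the same way over systems of smaller rank.

If $T$ is irreducible, evaluate this polynomial identity at $m=-2/h$. The first term vanishes by (6.1), and the second because $\pi_Z(-1)=0$. So $P[T,T']=Q[T,T']$ in both cases. ∎

*Proof of Theorem B.* The facets are the faces of empty type, and the only flat of empty type is $V^\sigma$. Since $|W^\sigma|=\prod_i d_i$, Theorem 6.4 gives the first formula.

A sortable element $\boldsymbol w$ uses every orbit exactly when $\operatorname{cl}(\boldsymbol w)$ avoids $x_1,\dots,x_r$. So Proposition 6.3 and Theorem 6.4 give the second formula. ∎

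### 6.3. Rational structures of type $F_4$

**Corollary 6.5.** *Let $p=18m\pm1$ with $m\ge1$. There is a window of type ${}^2E_6$ whose sortable elements, noncrossing sets and clusters are counted by the rational Catalan number*
$$\mathsf{Cat}^{[p]}(F_4)=\frac{(p+1)(p+5)(p+7)(p+11)}{1152}.$$

*Proof.* Here $h=18$, and the degrees of $W^\sigma$ are $2,6,8,12$. For $p=18m+1$, take $X_m$.

For $p=18m-1$, apply $X\mapsto X'$ to $X_m$ exactly $r$ times. By (5.1), multiplication by $s_1\cdots s_r$ identifies the sortable elements of the resulting window with the elements of $\mathsf{Sort}^{(m)}$ that use every orbit. In both cases, Theorems 5.2 and B give the count. ∎

For odd $m$, these values of $p$ are congruent to $\pm5$ modulo $12$. They therefore lie outside both the Fuss and the positive Fuss series of $F_4$.

## References

[Arm] D. Armstrong, *Generalized noncrossing partitions and combinatorics of Coxeter groups*, Mem. Amer. Math. Soc. 202 (2009).

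[ABW] C. Athanasiadis, T. Brady and C. Watt, *Shellability of noncrossing partition lattices*, Proc. Amer. Math. Soc. 135 (2007).

[BW] T. Brady and C. Watt, *A partial order on the orthogonal group*, Comm. Algebra 30 (2002).

[CPZ] E. Cainelli, G. Paolini and R. Zaccaria, *Noncrossing combinatorics of quasi-Coxeter elements*, arXiv:2610.11728.

[Car] R. W. Carter, *Conjugacy classes in the Weyl group*, Compositio Math. 25 (1972).

[CD] G. Chapuy and T. Douvropoulos, *Counting chains in the noncrossing partition lattice via the W-Laplacian*, J. Algebra 602 (2022).

[DW] C. Defant and N. Williams, *Noncrossing combinatorics, the full twist, and decategorification of knot invariants*, arXiv:2608.06225.

[DJ1] T. Douvropoulos and M. Josuat-Vergès, *The generalized cluster complex: refined enumeration of faces and related parking spaces*, arXiv:2209.12540.

[DJ2] T. Douvropoulos and M. Josuat-Vergès, *Recursions and proofs in Cataland*, Proceedings of FPSAC 2023.

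[FR] S. Fomin and N. Reading, *Generalized cluster complexes and Coxeter combinatorics*, Int. Math. Res. Not. (2005).

[FO] R. Fujita and S.-j. Oh, *Q-data and representation theory of untwisted quantum affine algebras*, arXiv:2007.03159.

[GLTW] P. Galashin, T. Lam, M.-T. Trinh and N. Williams, *Rational noncrossing Coxeter–Catalan combinatorics*, arXiv:2208.00121.

[OS] S.-j. Oh and U. R. Suh, *Twisted and folded Auslander–Reiten quivers and applications to the representation theory of quantum affine algebras*, J. Algebra 535 (2019).

[OT] P. Orlik and H. Terao, *Arrangements of Hyperplanes*, Springer, 1992.

[Rea] N. Reading, *Clusters, Coxeter-sortable elements and noncrossing partitions*, Trans. Amer. Math. Soc. 359 (2007).

[RS] N. Reading and D. Speyer, *Sortable elements in infinite Coxeter groups*, Trans. Amer. Math. Soc. 363 (2011).

[RT] N. Reading and T. Thummar, *m is for meet-congruence*, arXiv:2612.29521.

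[Spr] T. A. Springer, *Regular elements of finite reflection groups*, Invent. Math. 25 (1974).

[Ste] R. Steinberg, *Endomorphisms of linear algebraic groups*, Mem. Amer. Math. Soc. 80 (1968).

[STW] C. Stump, H. Thomas and N. Williams, *Cataland: Why the Fuß?*, arXiv:1503.00710.

[Wal] G. E. Wall, *On the conjugacy classes in the unitary, symplectic and orthogonal groups*, J. Austral. Math. Soc. 3 (1963).
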